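# Optimal noise tolerance of a pinned coupled map lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much additive noise can be tolerated when a ring of $L$ diffusively coupled logistic maps is held near its unstable uniform state by acting on two adjacent sites. For linear feedback with noise amplification factor $\gamma$, Egolf and Socolar estimated the limit $\sigma\sim\gamma^{-2}$. We show that the least possible $\gamma$ is $e^{\kappa L}$ up to powers of $L$, with $\kappa$ an explicit integral. For couplings $0<\epsilon\le 1/4$ and $\epsilon=1/2$ we construct a nonlinear controller that tolerates $\sigma\sim\gamma^{-1}$, which doubles the length of the largest controllable ring. We also prove that no controller attains a better exponential rate in the limit of a small target neighborhood. For every other coupling the construction exceeds $\gamma^{-2}$ by an exponentially large factor, but we do not determine the optimum.

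## I. Introduction

Local feedback can stabilize a uniform state of a spatially extended system, and in applications one wants the actuators far apart. Controllability places no limit on their spacing, but noise does. The usual setting for this question is a ring of coupled logistic maps [1–3], for which the existing limits are heuristic or numerical. Here we find, for a range of couplings, the limit that applies to all controllers.

We use the model of Refs. [2,3],
$$
z_i^{(t+1)}=f\big((Dz^{(t)})_i\big)+\eta_i^{(t)}+u_i^{(t)},\qquad (Dz)_i=\epsilon z_{i-1}+(1-2\epsilon)z_i+\epsilon z_{i+1},
$$
with $f(z)=\mu z(1-z)$, $\mu>3$ and $\epsilon>0$. The sites are labeled $0,\dots,n+1$, where $n=L-2$. The control $u_i$ vanishes except at the adjacent pinned sites $0$ and $n+1$. The $\eta_i^{(t)}$ are independent and uniform on $[-\sqrt3\sigma,\sqrt3\sigma]$. With $x_i=z_i-(1-1/\mu)$, $y=Dx$ and $b=\mu-2>1$,
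$$
x_i^{(t+1)}=-b\,y_i^{(t)}-\mu\big(y_i^{(t)}\big)^2+\eta_i^{(t)}+u_i^{(t)}. \tag{1}
$$

Grigoriev, Cross and Schuster [2] showed that linear feedback from these two sites stabilizes the noiseless ring for any $L$. If $M$ is the closed-loop matrix, the linearized ring has rms fluctuations $\gamma\sigma$, where
$$
\gamma^2=L^{-1}\sum_{t\ge0}\operatorname{tr}\big[M^t(M^t)^{\top}\big].
$$
Egolf and Socolar [3] treated the quadratic term of Eq. (1) as additional noise and arrived at the criterion
$$
\sigma<\frac1{2\mu\gamma^2}, \tag{2}
$$
which agreed with their simulations of the linear-quadratic (LQ) controller with unit weights. Later work treated linear output feedback [4] and linear control with other nonlinearities [5,6]. Grigoriev and Handel [5] reported the scaling $\gamma^{-1}$ for odd powers in a Ginzburg–Landau equation, but again $\gamma^{-2}$ for quadratic terms.

We allow any *controller*, meaning any measurable rule that chooses $u^{(t)}$ from $x^{(0)},\dots,x^{(t)}$. Starting from $x^{(0)}=0$, let $\sigma_{\max}(L,\delta)$ be the supremum of the noise levels at which some controller, with positive probability, keeps $|x_i^{(t)}|\le\delta$ for all $i$ and $t$.

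The results are expressed through the dispersion relation $\lambda(q)=b[1-4\epsilon\sin^2(q/2)]$, whose range we call the band $I$. For $\nu\in I$ and $0<r\le|\nu|$ put
$$
G_r(\nu)=\frac1\pi\int_0^\pi\ln^+\left|\frac{\nu\lambda(q)-r^2}{r[\nu-\lambda(q)]}\right|dq,
\qquad
\kappa=\tfrac12\max_{\nu\in I,\ |\nu|\ge1}G_1(\nu),\qquad \Gamma=e^{\kappa L}, \tag{3}
$$
where $\ln^+=\max(\ln,0)$. Throughout, $L$ is large, and constants $C$, $c$ depend only on $\mu$ and $\epsilon$. We write $X\lesssim Y$ for $X\le L^CY$.

**Theorem 1.** *For every $\epsilon>0$, every stabilizing linear gain has $\gamma\gtrsim\Gamma$, and the LQ gain has $\gamma\lesssim\Gamma$.*

**Theorem 2.** *Let $0<\epsilon\le1/4$ or $\epsilon=1/2$. There is $\delta_0>0$ such that for all $\delta\le\delta_0$,*
$$
L^{-C}\delta\,e^{-\kappa L}\ \le\ \sigma_{\max}(L,\delta)\ \le\ L^{C}\delta\,e^{-\kappa L+C\delta^{1/3}\ln(1/\delta)L}. \tag{4}
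$$
*In particular $-L^{-1}\ln\sigma_{\max}\to\kappa$ as $L\to\infty$ and then $\delta\to0$. For $\delta\le L^{-3}$ we have $\sigma_{\max}=L^{O(1)}\delta/\gamma$, with $\gamma$ that of the LQ gain.*

**Theorem 3.** *For every $\epsilon>0$ and $\delta\le1$,*
$$
\sigma_{\max}(L,\delta)\ge\delta\,e^{-(\kappa+\beta)L-o(L)},
$$
*where $\beta<\kappa$ is given by Eq. (10).*

By Theorem 1, criterion (2) has exponential rate $2\kappa$. Theorem 3 lowers this rate for all parameters, and Theorem 2 lowers it to the optimal value $\kappa$.

We first compute the amplification. We then show that the cost of control is insensitive to the nonlinearity, and use this both to build a controller and to bound all others. We end by comparing with the earlier estimates.

## II. Noise amplification

Let $x$ and $x'$ solve Eq. (1) with the same noise and possibly different controls. At the unpinned sites, $\xi^{(t)}=(-1)^t(x^{(t)}-x'^{(t)})$ obeys exactly
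$$
\xi_i^{(t+1)}=m_i^{(t)}(D\xi^{(t)})_i,\qquad 1\le i\le n, \tag{5}
$$
with multipliers $m=b+\mu(y+y')$. The linearized ring gives the same equation with $m\equiv b$.

Since $u$ can move the pinned sites anywhere, we regard Eq. (5) as a chain whose inputs are the end values $v^{(t)}=(\xi_0^{(t)},\xi_{n+1}^{(t)})$. We write $|\xi^{(t)}|$ for the Euclidean norm over sites $1,\dots,n$, and $|v|^2=\sum_t|v^{(t)}|^2$. The symbol $\|\cdot\|$ denotes the largest modulus of any entry, end values included.

For $m\equiv b$ the orthonormal sine modes with wave numbers $q_k=k\pi/(n+1)$ decouple:
$$
a_k^{(t+1)}=\lambda_ka_k^{(t)}+c_kv_\pm^{(t)},\qquad \lambda_k=\lambda(q_k),\qquad c_k=\frac{2b\epsilon\sin q_k}{\sqrt{n+1}}. \tag{6}
$$
Here $v_\pm=(\xi_0\pm\xi_{n+1})/\sqrt2$, with the upper sign for odd $k$, and $1\lesssim c_k\le C$.

We treat Eq. (6) by the classical method of moments [7]. Ref. [8] gives a related potential-theoretic rate for the linear cost of steering a stable chain in continuous time.

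For $|\lambda_k|>r$ define
$$
\Pi_k(r)=\prod_l\left|\frac{\lambda_k\lambda_l-r^2}{r(\lambda_k-\lambda_l)}\right|,
$$
where $l\neq k$ runs over the modes of the same parity as $k$ with $|\lambda_l|>r$. For complex $\zeta$ and real $\lambda$,
$$
|\zeta\lambda-r^2|^2-r^2|\zeta-\lambda|^2=(|\zeta|^2-r^2)(\lambda^2-r^2). \tag{7}
$$
Hence every factor of $\Pi_k(r)$ exceeds 1, and only $|\lambda(q)|>r$ contributes to $G_r$.

**Lemma 1.** *For $1-2/L\le r\le1$,*
$$
\ln\Pi_k(r)=\tfrac12LG_r(\lambda_k)+O(\ln L),\qquad \Pi_k(r)\lesssim\Gamma .
$$
*The maximum in Eq. (3) is attained at an end $\nu_*$ of the band with $|\nu_*|>1$, and $G_1$ is Lipschitz on $I$ near $\nu_*$.*

*Proof.* Since $|\lambda(q)-\lambda(q')|\ge c(q-q')^2$, the integrand of $G_r(\lambda(q'))$ is at most $C+2\ln(\pi/|q-q'|)$. It is therefore uniformly integrable, so $G_r(\nu)$ is jointly continuous.

The integrand also has a bounded number of monotone pieces. For $q'=q_k$, remove an interval of length $2\pi/(n+1)$ centered at $q_k$. That interval contributes $O(\ln L/L)$ to the integral, and the total variation on the rest is $O(\ln L)$. Comparing the integral with its Riemann sum of step $2\pi/(n+1)$ gives the first claim.

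For $\nu\in I$, the average of $\ln|\nu-\lambda(q)|$ over $q$ is $\ln(b\epsilon)$. Thus
$$
G_r(\nu)=\frac1\pi\int_0^\pi\ln\max\big\{|\nu\lambda(q)/r-r|,\ |\nu-\lambda(q)|\big\}\,dq-\ln(b\epsilon). \tag{8}
$$
By Eq. (7), the first entry is the larger one exactly when $|\lambda(q)|>r$. In either case the maximum increases with $|\nu|$ on each of the half-lines $\nu\ge r$ and $\nu\le-r$, and it is at least $|\nu|-r$.

So $G_r$ is largest at an end of the band, and is Lipschitz in $(\nu,r)$ near any end with $|\nu|>1$. An end with $|\nu|=1$ has $G_1=0<2\kappa$ and is irrelevant for large $L$. Hence $\max G_r=2\kappa+O(1/L)$. ∎

The next lemma bounds the cost from below on a whole subspace. Its dimension will matter when $\delta$ is fixed.

**Lemma 2.** *There is $\theta_0>0$ with the following property. Let $1/L\le\theta\le\theta_0$, $p=\lceil\theta L\rceil$ and $T=\lceil2\kappa L/\theta\rceil$. For initial states in a certain $p$-dimensional subspace, every solution of Eq. (5) on $0\le t\le T$ with $m\equiv b$ satisfies*
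$$
|v|^2+|\xi^{(T)}|^2\ge\Lambda^2|\xi^{(0)}|^2,\qquad \Lambda=L^{-C}\,\Gamma\,e^{-C\theta\ln(1/\theta)L}.
$$

*Proof.* Let $S$ consist of the $p$ odd modes nearest $\nu_*$, and take their span. For small $\theta_0$ these modes have $|\lambda_k|\ge(1+|\nu_*|)/2\ge 1+2\theta_0$.

Fix $k\in S$. Let $V$ consist of $k$ and all odd $l\notin S$ with $|\lambda_l|\ge1+\theta$, and put
$$
B(\zeta)=\prod_{l\in V}\frac{\zeta-\lambda_l}{\zeta\lambda_l-1},\qquad \hat v(\zeta)=\sum_{t<T}v_+^{(t)}\zeta^{-t-1}.
$$
On the unit circle $|B|=1$, and at infinity $\hat v/(\zeta B)=O(\zeta^{-2})$. The residue theorem and Parseval's identity give
$$
\Big|\sum_{l\in V}\frac{\hat v(\lambda_l)}{\lambda_lB'(\lambda_l)}\Big|\le|v|. \tag{9}
$$

By Eq. (6), $c_l\hat v(\lambda_l)=\lambda_l^{-T}a_l^{(T)}-a_l^{(0)}$, and $a_l^{(0)}=0$ for $l\in V\setminus\{k\}$. Also $1/|B'(\lambda_l)|=(\lambda_l^2-1)\Pi_l'$, where $\Pi_l'\lesssim\Gamma$ is the part of $\Pi_l(1)$ that comes from $V$. Since $|\lambda_l|^{-T}\le\Gamma^{-1}$, Eq. (9) yields
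$$
\Pi_k'\,|a_k^{(0)}|\lesssim|v|+|\xi^{(T)}|.
$$

By Lemma 1, $\ln\Pi_k(1)\ge\kappa L-C\theta L-C\ln L$. Two groups of factors are missing from $\Pi_k'$. Those from $S$ have total logarithm at most $4\sum_{j\le p}\ln(CL/j)\le C\theta\ln(1/\theta)L$. Those with $1<|\lambda_l|<1+\theta$ have logarithm $O(\theta)$ each. Summing over $k\in S$ completes the proof. ∎

For the upper bound we need to know how far the multipliers may vary before the cost changes.

**Definition.** Let $T=L^4$. We call $\omega\in(0,1/2]$ a *margin* if, for all complex multipliers with $\|m-b\|<\omega$ and all interior initial data, Eq. (5) has a solution with
$$
\xi^{(T)}=0,\qquad\|\xi\|\lesssim\Gamma|\xi^{(0)}|.
$$
The solution must be linear in the initial data, holomorphic in $m$, and real when $m$ and the data are real.

Let $\rho=\max_q|\lambda(q)|$ and
$$
\kappa_0=\frac1{2\pi}\int_0^\pi\ln^+\frac{\rho|\lambda(q)|+1}{\rho+|\lambda(q)|}\,dq,\qquad
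\beta=\max_{\nu\in I,\ |\nu|\ge1}\Big[\tfrac12G_1(\nu)-\kappa_0\frac{\ln|\nu|}{\ln\rho}\Big]. \tag{10}
$$
By Eq. (7), for $|\zeta|=\rho$ and $|\lambda|>r$,
$$
\left|\frac{r(\zeta-\lambda)}{\zeta\lambda-r^2}\right|\le\frac{r(\rho+|\lambda|)}{\rho|\lambda|+r^2}. \tag{11}
$$
Taking $r=1$, and taking for $\zeta$ a band end of modulus $\rho$, shows that $0<\kappa_0\le\kappa$ and $\beta\ge0$. Moreover $\beta<\kappa$, because the subtracted term in Eq. (10) is positive for $|\nu|>1$, while $G_1=0$ at $|\nu|=1$.

**Lemma 3.** *For every $\epsilon>0$ there is a margin $\omega=e^{-\beta L-o(L)}$.*

*Proof.* Choose $r\in[1-2/L,1-1/L]$ at distance at least $1/(2L^2)$ from every $|\lambda_k|$. Define
$$
w_t=\min\{r^t,\ \rho^te^{-\kappa_0L}\},\qquad \|\xi\|_w=\sup_t\|\xi^{(t)}\|/w_t .
$$
The two branches of $w_t$ meet at $t_1=\kappa_0L/\ln(\rho/r)$.

For $|\lambda_k|>r$ let
$$
B_k(\zeta)=\prod_l \frac{r(\zeta-\lambda_l)}{\zeta\lambda_l-r^2},\qquad
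\frac{\lambda_kB_k(\zeta)}{\zeta B_k(\lambda_k)}=\sum_{t\ge0}e_k^{(t)}\zeta^{-t-1},
$$
with $l$ running over the same set as in $\Pi_k(r)$. The second function is analytic for $|\zeta|\ge r$. It equals 1 at $\lambda_k$ and vanishes at these $\lambda_l$.

We have $|B_k|=1$ on $|\zeta|=r$. By Eq. (11) and a Riemann sum, $|B_k|\le Ce^{-\kappa_0L}$ on $|\zeta|=\rho$. Cauchy's estimate on the two circles gives $|e_k^{(t)}|\le C\,\Pi_k(r)\,w_t$.

Now add to Eq. (6) a forcing $g_k^{(t)}$ supported in $t<T$. Put $F_k=a_k^{(0)}+\sum_t\lambda_k^{-t-1}g_k^{(t)}$. For each parity choose $v_\pm=-\sum_kF_ke_k/c_k$, summing over $|\lambda_k|>r$. These modes then satisfy
$$
a_k^{(t)}=-\sum_{s\ge t}\lambda_k^{t-s-1}\big(c_kv_\pm^{(s)}+g_k^{(s)}\big). \tag{12}
$$
Since $r<|\lambda_k|\le\rho$, we have $|\lambda_k|^{-t}w_t\le(r/|\lambda_k|)^{t_1}$. Lemma 1 and the continuity of $G_r$ give $\Pi_k(r)(r/|\lambda_k|)^{t_1}\le e^{\beta L+o(L)}$. Therefore
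$$
\|v\|_w\lesssim\Gamma|\xi^{(0)}|+e^{\beta L+o(L)}\|g\|_w. \tag{13}
$$

To bound the state, iterate Eq. (6) forward if $|\lambda_k|<r$ or $t\le t_1$, and use Eq. (12) otherwise. The resulting sums are geometric, or have $O(L)$ terms, and give
$$
|a_k^{(t)}|/w_t\lesssim e^{\kappa_0L}|\xi^{(0)}|+\|v\|_w+\|g\|_w.
$$
Since $\kappa_0\le\kappa$ and $\beta\ge0$, Eq. (13) also holds for $\|\xi\|_w$.

Equation (5) for $t<T$ is the case $g=(m-b)D\xi$, in which $\|g\|_w\le C\omega\|\xi\|_w$. For a suitable $\omega=e^{-\beta L-o(L)}$ the Neumann series converges. It gives a solution, holomorphic in $m$, with $\|\xi^{(t)}\|\lesssim\Gamma r^t|\xi^{(0)}|$.

At time $T-n$ this solution is smaller than $e^{-L^3/2}|\xi^{(0)}|$. During the last $n$ steps we instead set $\xi_{n+1}=0$ and use the left end to reach $\xi^{(T)}=0$ exactly. The input $\xi_0^{(T-j)}$ reaches site $j$ at time $T$ and no site beyond it. So the map from these $n$ inputs to $\xi^{(T)}$ is triangular, with entries at most $e^{CL}$ and diagonal entries at least $e^{-CL}$ in modulus. Its inverse is holomorphic and bounded by $e^{CL^2}$, and the last $n$ steps do not affect the bound. ∎

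*Proof of Theorem 1.* For any stabilizing gain and any unit vector $x$, we have $L\gamma^2\ge\sum_t|M^tx|^2$. Up to alternating signs, $M^tx$ solves Eq. (5) with $m\equiv b$. Lemma 2 with $\theta=1/L$ gives $\gamma\gtrsim\Gamma$.

The LQ gain minimizes $\sum_t(|x^{(t)}|^2+|u^{(t)}|^2)$, with the norms taken over the whole ring. From a unit initial state, use one step to set the pinned sites, and then follow the solution of Lemma 3 with $m\equiv b$. This costs $\lesssim\Gamma^2$. Summing over the $L$ coordinate vectors gives $\gamma\lesssim\Gamma$. ∎

## III. Sensitivity of the cost to the nonlinearity

In this section $0<\epsilon\le1/4$ or $\epsilon=1/2$. Although the cost of control is exponentially large, we show that its *relative* change under a small change of the multipliers is mild. The mechanism is total nonnegativity [9]. Its use to control relative errors is familiar in numerical linear algebra [10].

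For any horizon $T$, write the solution of Eq. (5) as $\xi^{(T)}=\Phi\xi^{(0)}+Wv$. Collect the columns of $\Phi$ and $W$ in one matrix $H$, ordered according to the list
$$
\xi_0^{(T-1)},\dots,\xi_0^{(0)},\ \ \xi_1^{(0)},\dots,\xi_n^{(0)},\ \ \xi_{n+1}^{(0)},\dots,\xi_{n+1}^{(T-1)}. \tag{14}
$$

**Lemma 4.** *For $\epsilon\le1/4$, every minor of $H$ is a polynomial in the $m_i^{(t)}$ with nonnegative coefficients and degree at most $nT$. For $\epsilon=1/2$, separating rows and columns by the parity of $i+t$ makes $H$ a direct sum of two matrices with this property.*

*Proof.* The first time step replaces the middle $n+2$ entries of the list (14) by $\xi_1^{(1)},\dots,\xi_n^{(1)}$ and leaves the others alone. The result is a list of the same form, starting at time 1. So $H$ is a product of $T$ matrices $\mathrm{Id}\oplus[\operatorname{diag}(m^{(t)})D]\oplus\mathrm{Id}$, with $D$ of size $n\times(n+2)$.

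If $\epsilon\le1/4$, there are $d_1,d_2>0$ with $d_1+d_2=1$ and $d_1d_2=\epsilon$. Then $D$ is the product of two rectangular bidiagonal matrices with rows $(d_1,d_2)$ and $(d_2,d_1)$. Every minor of such a factor, with or without the identity blocks, is zero or a product of its entries. The Cauchy–Binet formula now gives the claim.

If $\epsilon=1/2$, the two parity classes of $i+t$ evolve independently. On each class $D$ is already bidiagonal, and the same argument applies. ∎

Costs are ratios of sums of squared minors. Let $U$ have $n$ rows with $UU^\top$ invertible, let $X$ be $n\times p$, and let $U_J$ denote the columns of $U$ indexed by $J$. Then
$$
\det\big[X^\top(UU^\top)^{-1}X\big]=\frac{\sum_{|J|=n-p}\det(X,U_J)^2}{\sum_{|J|=n}\det(U_J)^2}. \tag{15}
$$
To see this, expand $\det(UU^\top+sXX^\top)$ by Cauchy–Binet and compare the coefficient of $s^p$ with that in $\det(UU^\top)\det[\mathrm{Id}+sX^\top(UU^\top)^{-1}X]$. Polarizing the case $p=1$ gives, for vectors $\phi$ and $\psi$,
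$$
\psi^\top(UU^\top)^{-1}\phi=\frac{\sum_{|J|=n-1}\det(\psi,U_J)\det(\phi,U_J)}{\sum_{|J|=n}\det(U_J)^2}. \tag{16}
$$
Both identities are algebraic, and so hold for complex entries.

**Lemma 5.** *The number $\omega=L^{-6}$ is a margin.*

*Proof.* Let $T=L^4$ and $\|m-b\|<\omega$, so that $nT\omega\le1/L$. By Lemma 4, every minor of $H$ equals its value at $m\equiv b$ times a complex factor $1+O(1/L)$.

At $m\equiv b$, $W$ has full rank, because it contains the triangular matrix used in Lemma 3. Hence $\det WW^\top=\sum_J\det(W_J)^2$ also changes by a factor $1+O(1/L)$ and does not vanish. The input
$$
v=-W^\top(WW^\top)^{-1}\Phi\xi^{(0)}
$$
is therefore holomorphic in $m$, and it gives $\xi^{(T)}=0$.

Apply Eq. (16) with $U=W$ to a column $W_j$ and a column $\Phi_i$. The Cauchy–Schwarz inequality and the comparison of minors give
$$
\big|W_j^\top(WW^\top)^{-1}\Phi_i\big|\le C\big[\Phi_i^\top(WW^\top)^{-1}\Phi_i\big]^{1/2}_{m\equiv b}\lesssim\Gamma .
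$$
The last step follows from Lemma 3, since the bracket is the least $|v|^2$ that removes a unit perturbation at site $i$. Thus $\|v\|\lesssim\Gamma|\xi^{(0)}|$.

To bound the state, treat $(m-b)D\xi$ as a forcing in Eq. (6). Iterate the modes with $|\lambda_k|\le1$ forward from $t=0$, and the others backward from $\xi^{(T)}=0$. This gives
$$
\max_t|\xi^{(t)}|\le\sqrt n\,\Big[|\xi^{(0)}|+CT\|v\|+CT\omega\max_t|\xi^{(t)}|\Big].
$$
Since $\sqrt n\,T\omega\to0$, the last term can be absorbed on the left. ∎

The converse estimate tolerates perturbations of fixed size. It also supplies a single expensive direction, $\mathbf 1=(1,\dots,1)$, that does not depend on $m$.

**Lemma 6.** *Take $\theta$, $p$, $T$ and $\Lambda$ as in Lemma 2. Let $m$ be real with $\|m-b\|\le2\mu\delta\le1/2$. Every solution of Eq. (5) with $\xi^{(0)}=\ell\mathbf 1$ satisfies*
$$
|v|^2+|\xi^{(T)}|^2\ge\ell^2\Lambda^2e^{-C\delta L/\theta^2}.
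$$

*Proof.* Minimizing the left side over $v$ gives $\ell^2\mathbf 1^\top P\mathbf 1$, where $P=\Phi^\top(UU^\top)^{-1}\Phi$ and $U=(W,\mathrm{Id})$. Every determinant formed from columns of $\Phi$ and $U$ is, up to sign, a minor of $H$ or 1.

The columns of $\Phi$ are contiguous in the list (14). For $\epsilon\le1/4$ and fixed $J$, the determinants $\det(\Phi_i,U_J)$ therefore have the same sign for all $i$, zeros allowed. Equation (16) then shows that $P_{ij}\ge0$. For $\epsilon=1/2$, $P$ is a direct sum of two matrices of this kind. In both cases
$$
\mathbf 1^\top P\mathbf 1\ge\operatorname{tr}P\ge E_p(P)^{1/p}.
$$
Here $E_p(P)$ is the sum of the principal $p\times p$ minors of $P$, which is also the $p$th elementary symmetric function of its eigenvalues.

At $m\equiv b$, Lemma 2 gives $p$ eigenvalues of at least $\Lambda^2$, so $E_p\ge\Lambda^{2p}$. By Lemma 4 and Eq. (15), passing to $m$ changes each principal minor by a factor between $e^{-C\delta nT}$ and $e^{C\delta nT}$. Taking the $p$th root divides this exponent by $p$, and $nT/p\le CL/\theta^2$. ∎

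## IV. Tolerable noise levels

The controller answers each disturbance with a correction of finite duration, as in nonlinear system level synthesis [11,12]. Each correction is computed for the full nonlinear dynamics, on the background of all corrections still in progress.

**Lemma 7.** *If $\omega$ is a margin and $\delta\le1$, there is a controller that keeps $\|x\|\le\delta$ for every noise sequence bounded by $\sqrt3\sigma$, provided that*
$$
\sigma\le L^{-C}\min(\omega,\delta)/\Gamma. \tag{17}
$$

*Proof.* Let $\mathcal F(x)_i=-b(Dx)_i-\mu(Dx)_i^2$ for $1\le i\le n$. At time $s$ the controller holds a *plan* $\bar x^{(t)}$, $t\ge s$. The plan satisfies $\bar x^{(s)}=x^{(s)}$, and $\bar x^{(t+1)}=\mathcal F(\bar x^{(t)})$ at the unpinned sites. The initial plan is zero.

The controller chooses $u^{(s)}$ so that the pinned sites would follow the plan in the absence of noise. Then $x^{(s+1)}=\bar x^{(s+1)}+\eta^{(s)}$, so observing the state reveals $\eta^{(s)}$.

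To update the plan, add $\eta^{(s)}$ at time $s+1$, and add $(-1)^t\xi^{(t)}$ at time $s+2+t$ for $0\le t<T=L^4$. The result is again a plan if $\xi$ solves Eq. (5) with $\xi^{(T)}=0$ and
$$
\xi^{(0)}=\mathcal F(x^{(s+1)})-\mathcal F(\bar x^{(s+1)}),\qquad
m^{(t)}=b+2\mu D\bar x^{(s+2+t)}+\mu(-1)^tD\xi^{(t)}. \tag{18}
$$

While the plan and the noise are bounded by 1, we have $|\xi^{(0)}|\le C\sqrt L\,\sigma$. The definition of a margin then supplies a holomorphic solution $\Xi(m)$ with $\|\Xi(m)\|\le K\sigma$, where $\sqrt3\le K\lesssim\Gamma$. Choose the constant in Eq. (17) so that
$$
(T+1)K\sigma\le c\min(\omega,\delta)
$$
with $c$ small.

Assume inductively that all earlier corrections are bounded by $K\sigma$. Each lasts $T+1$ steps, so $\|\bar x\|\le(T+1)K\sigma$. On the ball $\|\xi\|\le K\sigma$, Eq. (18) gives $\|m(\xi)-b\|\le\omega/2$, and $m(\xi)$ has Lipschitz constant $C$. On $\|m-b\|\le\omega/2$, Cauchy's estimate gives $\Xi$ the Lipschitz constant $2K\sigma/\omega$.

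The map $\xi\mapsto\Xi(m(\xi))$ is therefore a contraction of the ball into itself. Its fixed point is the required correction. This closes the induction and shows that $\|x\|\le(T+1)K\sigma\le\delta$. ∎

Lemmas 3 and 7 prove Theorem 3. Lemmas 5 and 7 prove the lower bound in Theorem 2. In the latter case each correction is the limit of a geometrically convergent sequence of linear least-squares problems.

*Proof of the upper bound in Theorem 2.* Fix any controller. Put $\theta=\max(\delta^{1/3},1/L)$ and take $T$ from Lemma 2.

Fix a time $s\ge1$ and condition on all the noise except the $n$ unpinned components of $\eta^{(s-1)}$. Those components are uniform on a cube of side $2\sqrt3\sigma$, and they do not affect $u^{(s-1)}$. Let $\mathcal S$ be the subset of the cube on which $\|x^{(t)}\|\le\delta$ for $s\le t\le s+T$.

Suppose two points of $\mathcal S$ differ by $\ell\mathbf 1$. The difference of their trajectories, with alternating signs, solves Eq. (5) with $\xi^{(0)}=\ell\mathbf 1$ and $\|m-b\|\le2\mu\delta$. It also satisfies $|v|^2+|\xi^{(T)}|^2\le4\delta^2(2T+n)$. Lemma 6 and the choice of $\theta$ give
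$$
|\ell|\le\ell_0=L^C\delta\,\Gamma^{-1}e^{C\delta^{1/3}\ln(1/\delta)L}.
$$

So each line parallel to $\mathbf 1$ meets $\mathcal S$ in a set of length at most $\sqrt n\,\ell_0$. The projection of the cube along $\mathbf 1$ has area $\sqrt n\,(2\sqrt3\sigma)^{n-1}$. By Fubini's theorem, $\mathcal S$ has conditional probability at most $n\ell_0/(2\sqrt3\sigma)$.

If $\sigma\ge n\ell_0$, this probability is below $1/2$, whatever happened earlier. The probability of surviving $j$ consecutive windows of $T+1$ steps is then at most $2^{-j}$. Control is lost with probability one, after a mean time $O(L^2)$, which proves Eq. (4).

For $\delta\le L^{-3}$ we have $\delta^{1/3}\ln(1/\delta)L\le3\ln L$. The last statement of Theorem 2 then follows from Theorem 1. ∎

## V. Comparison to earlier estimates

Equation (17) clarifies the relation to criterion (2). The tolerable noise is a margin divided by the amplification. In the argument of Ref. [3], a fixed gain amplifies the nonlinear term just as it amplifies noise, which amounts to a margin of order $1/\gamma$. Recomputing the correction raises the margin to a power of $1/L$ in the range of Theorem 2. Our fluctuations remain $\lesssim\gamma\sigma$, so the improvement comes from handling the nonlinearity and not from lower amplification.

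In that range, the largest ring that can be held in a small neighborhood of the fixed point has
$$
L\simeq\frac{\ln(1/\sigma)}{\kappa},\qquad
\kappa=\frac1{2\pi}\int_0^\pi\ln^+\left|\frac{b\lambda(q)-1}{b-\lambda(q)}\right|dq .
$$
This is twice the length allowed by Eq. (2) for any linear gain. Our proofs involve only the gap between the pinned sites, so the same formula gives the maximal spacing of pinned pairs on a longer ring.

Two cases can be evaluated explicitly. When all modes are unstable, $b(1-4\epsilon)\ge1$, Eq. (8) gives
$$
\kappa=\frac12\Big[\ln b+\operatorname{arccosh}\frac{1-2\epsilon-b^{-2}}{2\epsilon}\Big].
$$
As $\mu\downarrow3$ at fixed $\epsilon<1/2$, the substitution $q=s\sqrt{(\mu-3)/\epsilon}$ gives
$$
\kappa\sim\frac1{2\pi}\sqrt{\frac{\mu-3}{\epsilon}}\int_0^1\ln\frac{2-s^2}{s^2}\,ds
=\frac{\sqrt2\,\ln(1+\sqrt2)}{\pi}\sqrt{\frac{\mu-3}{\epsilon}}.
$$

The estimate of Grigoriev *et al.* [2] does not refer to a particular gain, and at weak coupling it has the rate $\frac12\ln(b/\epsilon)$. For $\epsilon\le1/4$ we have $0\le\lambda(q)\le b$, so the maximum in Eq. (8), with $r=1$ and $\nu=b$, is less than $b^2$. Hence $\kappa<\frac12\ln(b/\epsilon)$, and our controller exceeds that estimate exponentially as well. The ratio of the two rates diverges as $\mu\downarrow3$.

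The results have several limits. For couplings outside the range of Theorem 2, the minors of $H$ can contain cancellations, and we prove only the lower bound of Theorem 3. The controller needs the exact map and, like that of Ref. [3], observation of every site. The powers of $L$ have not been optimized, so we make no numerical prediction for short rings. We have also not proved that the LQ controller fails at the level (2); for that we rely on the argument and simulations of Ref. [3].

In summary: (1) the least linear amplification has the explicit rate $\kappa$; (2) at every coupling, nonlinear feedback tolerates exponentially more noise than the criterion $\gamma^{-2}$ allows; and (3) for $\epsilon\le1/4$ and $\epsilon=1/2$, the limit for all controllers is $\gamma^{-1}$, in the sense of Eq. (4).

## References

[1] G. Hu and Z. Qu, Phys. Rev. Lett. **72**, 68 (1994).

[2] R. O. Grigoriev, M. C. Cross, and H. G. Schuster, Phys. Rev. Lett. **79**, 2795 (1997).

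[3] D. A. Egolf and J. E. S. Socolar, Phys. Rev. E **57**, 5271 (1998); arXiv:chao-dyn/9712018.

[4] R. O. Grigoriev, S. G. Lall, and G. E. Dullerud, arXiv:chao-dyn/9710013.

[5] R. O. Grigoriev and A. Handel, arXiv:nlin/0207023 and arXiv:nlin/0209060.

[6] A. Handel and R. O. Grigoriev, Phys. Rev. E **74**, 036302 (2006).

[7] H. O. Fattorini and D. L. Russell, Arch. Rational Mech. Anal. **43**, 272 (1971).

[8] N. Athmouni, N. Brahmia, and A. Hachani, arXiv:2606.28650.

[9] S. Karlin, *Total Positivity* (Stanford University Press, Stanford, 1968).

[10] P. Koev, SIAM J. Matrix Anal. Appl. **27**, 1 (2005).

[11] D. Ho, arXiv:2004.08004.

[12] L. Conger, J. S. Li, E. Mazumdar, and S. L. Brunton, arXiv:2205.02187.
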